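\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Pee{\mathbb P^1}

\numberwithin{equation}{section}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}

\title{Symplectic conifold transitions via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Smith, Thomas and Yau showed that disjoint Lagrangian three-spheres in a
closed symplectic six-manifold can be exchanged for symplectic two-spheres,
by a conifold transition, exactly when they satisfy a homology relation with
no zero coefficient. We give a short proof in which both implications come
from one application of Stokes' theorem. It uses no four-chains, intersection
numbers or exact sequences, and it also applies to non-compact manifolds,
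for forms which are unchanged at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The singular $2\times2$ complex matrices form a cone in $\C^4$, whose vertex
is the 3-fold \emph{node}. Recording a line in the kernel of each matrix gives
a \emph{small resolution}, in which the vertex becomes a $\Pee$. Away from
its vertex the cone is also symplectomorphic to the complement of the
zero-section in $T^*S^3$. One can therefore remove disjoint Lagrangian spheres
$L_1,\ldots,L_n$ from a symplectic six-manifold $X$ and insert two-spheres
$C_1,\ldots,C_n$ in their place. The new manifold $Y$ is a
\emph{conifold transition} of $X$.

The symplectic form of $X$ extends to $Y$ but degenerates along the $C_i$.
Smith, Thomas and Yau \cite[Theorem 2.9]{STY} proved that some transition has
a symplectic form making the $C_i$ symplectic if and only if there is a
relation $\sum\lambda_i[L_i]=0$ with every $\lambda_i\ne0$. This is the mirror
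of the criterion of Friedman \cite{Fr} and Tian \cite{Ti} for smoothing a
nodal Calabi-Yau 3-fold.

Their proof follows a 4-chain through the surgery. Near each $L_i$ the chain
is replaced by a multiple of an explicit collar, and the collar is identified
with a complex surface through the node. The proper transform of that surface
is intersected with the exceptional curve in each of the two small
resolutions, which decides the resolution to use. The resulting 4-cycle is
dualised to a 2-form, and the form is then corrected near the $C_i$. The
converse is a separate argument with the Thom isomorphism and the exact
sequence of a pair. The later accounts known to us, \cite[Theorem 4.1]{ST}
and \cite{Gre}, summarise the same construction.

Here all of these steps are replaced by the identity
$$
\int d\sigma\wedge\gamma\ =\ \pm\sum_i\int_{C_i}\sigma\int_{L_i}\gamma
$$
of Lemma \ref{stokes} below, in which $\gamma$ is a closed 3-form on $X$ and
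$\sigma$ is a 2-form on $Y$ that is closed near the $C_i$. If $\sigma$ is a
symplectic form, the left side vanishes and we read off a relation. If we are
given a relation, we take $\sigma$ to be a sum of cut-off Fubini-Study forms.
The right side then vanishes, which allows us to make $\sigma$ closed without
changing it near the $C_i$. This proves the criterion (Theorem \ref{main}).
Only one small resolution is ever examined, and the sign in the identity never
has to be computed.

Several ingredients are borrowed. The gluing map and the effect of reflecting
$S^3$ are from \cite{STY}; we check both. So is the last step, adding a small
multiple of a closed form to the degenerate one, a device which goes back to
Thurston \cite{Th}. The description of the transition as a surgery along
$S^3\times S^2$ is due to Clemens \cite{Cl}. The identification of the small
resolution with $\R^4\times S^2$ appears in \cite[Appendix]{STY} and
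\cite{ST}, and Fine and Panov \cite[Section 2]{FP} obtain it, as we do, from
the real part map. Differentiating a cut-off angular form is the usual way to
build a Thom form \cite[\S6]{BT}, and Lemma \ref{stokes} can be seen as a de
Rham counterpart of the exact sequence which \cite{STY} use for the converse.
For projective transitions, Lee, Lin and Wang \cite[Theorem 0.1]{LLW} obtain
the correspondence between $H^2(Y)$ and relations among the $L_i$ from mixed
Hodge theory.

\section{Resolutions and relations}

We start with the local model. Write $z=x+iy\in\C^4$ with $x,y\in\R^4$, and
identify $\C^4$ with the space of $2\times2$ matrices by
$$
A(z)=\begin{pmatrix} z_1+iz_2 & z_3+iz_4\\ -z_3+iz_4 & z_1-iz_2\end{pmatrix}.
$$
Since $\det A(z)=\sum z_j^2$, the node is
$$
W=\{\det A(z)=0\}=\{|x|=|y|,\ \langle x,y\rangle=0\}.
$$
Its small resolution is
$$
W^+=\{(z,\ell)\in\C^4\times\Pee\ :\ \ell\subset\ker A(z)\}.
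$$
This is a holomorphic rank two subbundle of the trivial bundle over $\Pee$,
and the complement of its zero-section projects isomorphically to
$W\setminus\{0\}$. (The first row of $A$ shows that $W^+$ is the graph of the
rational function $(z_1+iz_2)/(z_3+iz_4)$, which is how it is defined in
\cite{STY}.)

Let $\omega_0=\sum dx_j\wedge dy_j$, and let $\beta$ be the Fubini-Study form
of area 1 on $\Pee$. We use the same letters for their pull-backs to $W^+$.
Two properties of $W^+$ are needed. First, it is a complex submanifold of
$\C^4\times\Pee$, so
\begin{equation} \label{kahler}
\omega_0+s\beta\ \text{ is a K\"ahler form on $W^+$ for every $s>0$.}
\end{equation}
Secondly,
\begin{equation} \label{product}
W^+\to\R^4\times\Pee,\quad (z,\ell)\mapsto(x,\ell),\quad
\text{is a diffeomorphism.}
\end{equation}
Indeed it is a linear map between real vector bundles of rank four over
$\Pee$, and it is injective on fibres because $|x|=|y|$ on $W$.

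Give $T^*S^3=\{(u,v)\in\R^4\times\R^4: |u|=1,\ \langle u,v\rangle=0\}$ the
symplectic form $d\langle v,du\rangle$, and put
$$
\phi\colon W\setminus\{0\}\to T^*S^3\setminus\{v=0\},\qquad
\phi(x+iy)=(x/|x|,\,-|x|y).
$$
This has the smooth inverse $x=|v|^{1/2}u$, $y=-|v|^{-1/2}v$. As
$\langle x,y\rangle=0$ we have
$\phi^*\langle v,du\rangle=-\langle y,dx\rangle$, whose exterior derivative is
$\omega_0$. So $\phi$ is a symplectomorphism.

Now let $(X,\omega)$ be a symplectic six-manifold without boundary, and let
$L=L_1\sqcup\dots\sqcup L_n$ be a disjoint union of embedded Lagrangian
three-spheres. Choose parametrisations $S^3\to L_i$. By Weinstein's
neighbourhood theorem \cite{We} they extend, for some $\varepsilon>0$, to
symplectic embeddings of $\{|v|<\varepsilon^2\}\subset T^*S^3$ with disjoint
images.

\begin{Defn}
The \emph{conifold transition} $Y$ is formed from $X\setminus L$ by using
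$\phi$ to glue a copy $U_i$ of $\{|x|<\varepsilon\}\subset W^+$ to the
punctured neighbourhood of each $L_i$. We write $C_i\cong\Pee$ for the
zero-section in $U_i$, and $C=\bigcup C_i$.
\end{Defn}

In \cite{STY} one may instead use, at any of the $L_i$, the other small
resolution $W^-$, obtained from $W^+$ by $z_4\mapsto-z_4$. This gives $2^n$
transitions. But $\phi$ turns that substitution into
$(u_4,v_4)\mapsto(-u_4,-v_4)$, so gluing in $W^-$ is the same as reflecting
the parametrisation of $L_i$ and gluing in $W^+$. We therefore always use
$W^+$ and orient $L_i$ by its parametrisation: \emph{the $2^n$ transitions
correspond to the $2^n$ orientations of $L$}. The arguments below hold for
every choice of parametrisations and Weinstein neighbourhoods.

On $Y\setminus C=X\setminus L$ we have the symplectic form $\omega$, which
equals $\omega_0$ on $U_i\setminus C_i$. It thus extends to a closed form on
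$Y$, again written $\omega$, whose pull-back to each $C_i$ is zero. The next
lemma compares periods on the two sides of the surgery.

\begin{Lemma} \label{stokes}
Let $\sigma$ be a compactly supported 2-form on $Y$ which is closed near $C$,
and let $\gamma$ be a closed 3-form on $X$. Then
$$
\int_{X\setminus L}d\sigma\wedge\gamma\ =\
\pm\sum_i\int_{C_i}\sigma\int_{L_i}\gamma.
$$
\end{Lemma}

\begin{proof}
Choose $0<\delta<\varepsilon$ so that $d\sigma=0$ on each set
$\{|x|\le\delta\}\subset U_i$, and let $\Sigma_i=\{|x|=\delta\}$ be its
boundary. By Stokes' theorem on the complement of these sets, the left side is
$\sum_i\int_{\Sigma_i}\sigma\wedge\gamma$.

By (\ref{product}), the coordinates $(u,\ell)=(x/|x|,\ell)$ identify
$\Sigma_i$ with $S^3\times\Pee$. The boundary orientation is determined by
$\omega_0$, so it is the same for every $i$. Both $\sigma$ and $\gamma$ are
closed on $\Sigma_i$, hence cohomologous there to multiples of the volume
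forms of $\Pee$ and $S^3$ respectively. Therefore
$$
\int_{\Sigma_i}\sigma\wedge\gamma\ =\
\pm\int_{\{\mathrm{pt}\}\times\Pee}\sigma\
\int_{S^3\times\{\mathrm{pt}\}}\gamma,
$$
with a sign independent of $i$. In $Y$, scaling $x$ to zero deforms
$\{\mathrm{pt}\}\times\Pee$ to $C_i$ within the region where $\sigma$ is
closed. In $X$, scaling $v$ to zero with $u$ fixed deforms
$S^3\times\{\mathrm{pt}\}$ to $L_i$.
\end{proof}

We combine this with two textbook facts. By \emph{de Rham's theorem}, a class
in $H_3(X;\R)$ vanishes if all closed 3-forms integrate to zero over it. By
\emph{Poincar\'e duality}, integration gives an isomorphism
$H^3(X;\R)\cong H^3_c(X;\R)^*$ for any oriented six-manifold
\cite[Chapter 13]{MT}. Thus a closed, compactly supported 3-form which pairs
to zero with all closed 3-forms has a compactly supported primitive.

\begin{Theorem} \label{main}
For disjoint embedded Lagrangian three-spheres $L_1,\ldots,L_n$ in a
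symplectic six-manifold $(X,\omega)$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are integers $\lambda_i$, all non-zero, with
$\sum\lambda_i[L_i]=0$ in $H_3(X;\Z)$.
\item[(ii)] One of the $2^n$ conifold transitions has a symplectic form
$\Omega$ for which every $C_i$ is symplectic, and which equals $\omega$
outside a compact set.
\end{enumerate}
\end{Theorem}

When $X$ is compact, as it is in the proof in \cite{STY}, the last condition
in (ii) is empty and this is exactly their Theorem 2.9.

\begin{proof}
Assume (i). Orient the $L_i$ so that every $\lambda_i$ is positive, and let
$Y$ be the corresponding transition. Choose functions $\rho_i$, compactly
supported in $U_i$ and equal to 1 near $C_i$, and set
$$
\sigma=\sum_i\lambda_i\rho_i\beta.
$$
Then $d\sigma$ vanishes near $C$, so it is also a closed, compactly supported
3-form on $X$. For every closed 3-form $\gamma$ on $X$, Lemma \ref{stokes}
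gives
$$
\int_Xd\sigma\wedge\gamma\ =\ \pm\sum_i\lambda_i\int_{L_i}\gamma\ =\ 0.
$$
By Poincar\'e duality, $d\sigma=d\eta$ for a compactly supported 2-form $\eta$
on $X$. On a small tubular neighbourhood of $L$ the form $\eta$ is closed, so
$\eta=d\alpha$ there because $H^2(S^3;\R)=0$. Subtracting $d(\chi\alpha)$,
where $\chi$ is compactly supported in that neighbourhood and equal to 1 near
$L$, we may assume that $\eta$ vanishes near $L$. Now $\eta$ is also a
compactly supported form on $Y$, and
$$
\Omega_t=\omega+t(\sigma-\eta)
$$
is a closed 2-form on $Y$.

On an open neighbourhood $V_i$ of $C_i$, independent of $t$, we have
$\Omega_t=\omega_0+t\lambda_i\beta$. For all $t>0$ this is K\"ahler by
(\ref{kahler}), and the complex curve $C_i$ is symplectic. Outside
$\bigcup V_i$, the form $\Omega_t$ differs from $\omega$ only on the compact
set $\operatorname{supp}(\sigma-\eta)\setminus\bigcup V_i$. Since $\omega$ is
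non-degenerate there, so is $\Omega_t$ for small $t$. This proves (ii).

Conversely, assume (ii). As $C_i$ is symplectic, $a_i=\int_{C_i}\Omega$ is
non-zero. Lemma \ref{stokes}, applied to the closed form
$\sigma=\Omega-\omega$, gives $\sum a_i\int_{L_i}\gamma=0$ for every closed
$\gamma$. By de Rham's theorem, $\sum a_i[L_i]=0$ in $H_3(X;\R)$. The real
relations among the $[L_i]$ form a subspace of $\R^n$ defined over $\Q$, so
there is a nearby rational relation whose coefficients are still non-zero.
Clearing denominators gives an integral combination of the $[L_i]$ which is
torsion, and multiplying by its order gives (i).
\end{proof}

\noindent\textbf{Remarks.}
The construction needs only a relation in $H_3(X;\R)$ with positive real
coefficients, and $\Omega_t/t$ gives $C_i$ area $\lambda_i$. So for compact
$X$ and a fixed orientation of $L$, positive numbers $a_i$ are the areas of
the $C_i$ (with their complex orientations) for some symplectic form making
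them symplectic if and only if $\sum a_i[L_i]=0$ in $H_3(X;\R)$.

As $t\to0$ the forms $\Omega_t$ converge to $\omega$, so we also recover the
degeneration to the nodal space noted after Theorem 2.9 of \cite{STY}.

\section{Two examples}

The following illustrate the condition at infinity and the role of
orientations.

\medskip\noindent\textbf{(a).}
Let $L$ be the zero-section of $X=T^*S^3$. Then $Y=W^+$, which is K\"ahler by
(\ref{kahler}), although $[L]$ generates $H_3(X;\Z)\cong\Z$. So for
non-compact $X$ the last condition in Theorem \ref{main}(ii) cannot be
dropped.

\medskip\noindent\textbf{(b).}
Let $X$ be compact, with two disjoint oriented Lagrangian spheres satisfying
$[L_1]=[L_2]\ne0$ in $H_3(X;\R)$. By Lemma \ref{stokes}, every closed 2-form
on the corresponding transition has opposite periods on $C_1$ and $C_2$, so
none is positive on both. Reversing the orientation of $L_2$, that is,
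flopping $C_2$, produces the positive relation $[L_1]+[L_2]=0$. This second
transition has symplectic forms which are positive on both curves, and each
such form gives them equal areas.

\begin{thebibliography}{LLW}

\bibitem[BT]{BT}
Bott, R. and Tu, L. W.
\emph{Differential forms in algebraic topology.} Springer, New York, 1982.

\bibitem[Cl]{Cl}
Clemens, C. H. (1983).
\emph{Double solids.} Advances in Math. \textbf{47}, 107--230.

\bibitem[FP]{FP}
Fine, J. and Panov, D. (2010).
\emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical
bundle.} Geom. Topol. \textbf{14}, 1723--1763, and arXiv:0905.3237.

\bibitem[Fr]{Fr}
Friedman, R. (1986).
\emph{Simultaneous resolution of threefold double points.}
Math. Ann. \textbf{274}, 671--689.

\bibitem[Gre]{Gre}
Greer, F. (2018).
\emph{A Lagrangian sphere which is not a vanishing cycle.} arXiv:1812.00489.

\bibitem[LLW]{LLW}
Lee, Y.-P., Lin, H.-W. and Wang, C.-L. (2018).
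\emph{Towards $A+B$ theory in conifold transitions for Calabi-Yau threefolds.}
J. Differential Geom. \textbf{110}, 495--541.

\bibitem[MT]{MT}
Madsen, I. and Tornehave, J.
\emph{From calculus to cohomology.} Cambridge University Press, 1997.

\bibitem[ST]{ST}
Smith, I. and Thomas, R. P. (2003).
\emph{Symplectic surgeries from singularities.}
Turkish J. Math. \textbf{27}, 231--250, and math/0212213.

\bibitem[STY]{STY}
Smith, I., Thomas, R. P. and Yau, S.-T. (2002).
\emph{Symplectic conifold transitions.}
J. Differential Geom. \textbf{62}, 209--242, and math/0209319.

\bibitem[Th]{Th}
Thurston, W. P. (1976).
\emph{Some simple examples of symplectic manifolds.}
Proc. Amer. Math. Soc. \textbf{55}, 467--468.

\bibitem[Ti]{Ti}
Tian, G. (1992).
\emph{Smoothing 3-folds with trivial canonical bundle and ordinary double
points.} Essays on mirror manifolds, 458--479, International Press.

\bibitem[We]{We}
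Weinstein, A. (1971).
\emph{Symplectic manifolds and their Lagrangian submanifolds.}
Advances in Math. \textbf{6}, 329--346.

\end{thebibliography}
\end{document}
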